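\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}^{m-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GL}{\Delta_{\eps,\X_n}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dVol}{\,\mathrm{dVol}}
\newcommand{\partheading}[1]{\bigskip\begin{center}{\bf\large #1}\end{center}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Lipschitz regularity of graph Laplacians via Newton's theorem]
{Lipschitz regularity of graph Laplacians\\ via Newton's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

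\begin{abstract}
Calder, Garc\'ia Trillos and Lewicka proved that, with high probability, a
bounded function with bounded graph Laplacian on a random geometric graph over a
closed manifold is Lipschitz above the connectivity scale $\eps$. Their argument
couples two random walks on the manifold. We give a short, self-contained proof
that uses no random walks. By Newton's theorem, a suitable local average of the
function has a bounded classical Laplacian and is therefore Lipschitz. A one-step
contraction then transfers the estimate to the function itself. We recover both
the global and the interior estimate, with the same probability bound and with no
continuity assumption on the kernel. A few additional lines extend the global
estimate from $\eps\gtrsim(\log n/n)^{1/(m+4)}$ to
$\eps\gtrsim(\log n/n)^{1/(m+2)}$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to give a short proof of a basic regularity estimate
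in graph-based learning. Let $\X_n=\{x_1,\dots,x_n\}$ be independent samples from
a density on a closed $m$-dimensional manifold $\M\subset\R^d$. A kernel $\eta$
and a length scale $\eps>0$ turn the sample into a weighted graph, with Laplacian:
\begin{equation}\label{GL}
\GL f(x_i)=\frac{1}{n\eps^{m+2}}\sum_{j=1}^n
\eta\Big(\frac{|x_i-x_j|}{\eps}\Big)\big(f(x_i)-f(x_j)\big).
\end{equation}
The main theorem of Calder, Garc\'ia Trillos and Lewicka \cite[Theorem 2.1]{CGL}
states that if $(\log n/n)^{1/(m+4)}\lesssim\eps\ll1$, then with high probability
every $f:\X_n\to\R$ obeys:
\begin{equation}\label{main}
|f(x_i)-f(x_j)|\le C\big(\|f\|_{L^\infty(\X_n)}+\|\GL f\|_{L^\infty(\X_n)}\big)
\big(d_\M(x_i,x_j)+\eps\big)\quad\text{for all } x_i,x_j\in\X_n.
\end{equation}
Here $d_\M$ is the geodesic distance. This is a discrete form of the classical
bound of $\nabla v$ by $v$ and $\Delta v$. We show that it can be reduced to the
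classical bound by one explicit averaging.

\subsection{Estimates for eigenvectors}
In \cite[Section 11]{CGL}, the estimate \eqref{main} is combined with a count of
sample points in balls and with the consistency results of \cite{CGT}. This gives
Lipschitz bounds for the eigenvectors of $\GL$, and their uniform convergence at
the rate $\eps$. Those deductions do not depend on how \eqref{main} is proved, and
we do not repeat them.

\subsection{Literature perspective}
The proof in \cite{CGL} has two halves. The first extends $f$ to an approximate
solution of a nonlocal equation on $\M$. The second and longer half proves a
Lipschitz estimate for that equation by reflection coupling, in the tradition of
Lindvall--Rogers \cite{LR} and Cranston \cite{Cr}. It requires a second variation
estimate for geodesic quadrilaterals, a biased random walk with a field of
rotations, stopping time bounds, and a separate iteration for points at distance
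$\O(\eps)$.

We know of no other proof of \eqref{main} on a manifold. Among later works, Bae
and Polonik \cite[Proposition B.9]{BP} prove a version of the nonlocal estimate
for a Gaussian kernel, and Ageev and Aizenbud \cite{AA} use the eigenvector bound
of \cite{CGL} as an input. In Euclidean domains, Arroyo, Blanc and Parviainen
\cite{ABP} obtain H\"older estimates for nonlinear graph operators by
Krylov--Safonov theory. Armstrong and Venkatraman \cite{AV} obtain Lipschitz-type
estimates on Euclidean Poisson clouds, down to the percolation threshold, by
quantitative homogenization.

\subsection{New tools and arguments}
The idea is easiest to see in $\R^m$. Suppose that $u$ is bounded and that
$\eta_\eps*u-u=\O(\eps^2)$, where $\eta_\eps$ is the rescaled kernel of unit mass.
By Newton's theorem \cite[Theorem 9.7]{LL}, the radial mass $\eta$ and the point
mass $\delta_0$ have the same potential outside the support of $\eta$. The
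difference $\Phi\ge0$ of the two potentials thus has compact support, and:
\[
\Delta\Phi=\eta-\delta_0,\qquad\text{so that}\qquad
\Delta(\Phi_\eps*u)=\frac{\eta_\eps*u-u}{\eps^2}=\O(1).
\]
Hence $v=\Phi_\eps*u$ is Lipschitz. To return from $v$ to $u$, we write:
\[
u=(\eta-\theta\Phi)_\eps*u+\theta v+\O(\eps^2).
\]
For small $\theta>0$ the kernel $\eta-\theta\Phi$ has $L^1$ norm less than one, so
$u$ inherits the regularity of $v$ at scales above $\eps$. On a manifold, curvature
only adds a term $\O(\sup|u|)$ to $\Delta v$. These two observations replace the
whole second half of the proof in \cite{CGL}.

Several ingredients come from earlier work. We pass from the graph to the manifold
by the double convolution of \cite[Section 4]{CGL}, and we work with $\rho f$ in
place of $f$, where $\rho$ is the density, as in \cite[Remark 10.3]{CGL} (credited
there to a referee). We shorten that step by bracketing, a standard device for
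empirical processes \cite{VW}. Averaging against an antiderivative of the kernel
is used to compare Dirichlet energies in \cite{BIK,GGHS}, and to convert nonlocal
gradients into classical ones in \cite{BCM,CKS}. The contraction is a variant of
Doeblin's minorization argument. What we contribute is the combination of the
Newton potential with this contraction.

\section{Setup and main results}\label{sec:setup}

We work under the following hypotheses:
\begin{itemize}
\item[(i)] $\M\subset\R^d$ is a smooth, compact, connected submanifold without
boundary, of dimension $m\ge1$, with the induced metric;
\item[(ii)] $x_1,\dots,x_n$ are independent with law $\mu=\rho\dVol$, where
$\rho\in\mathcal C^2(\M)$ is positive;
\item[(iii)] $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, vanishes on
$(1,\infty)$, and $\int_{\R^m}\eta(|z|)\dd z=1$.
\end{itemize}
These are the hypotheses of \cite{CGL}, without the orientability of $\M$ and the
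Lipschitz continuity of $\eta$ on $[0,1]$. The constants $C,c>0$, and those
implicit in $\O$ and in $\eps\ll1$, depend only on $\M,\rho,\eta$. We write
$B_\M(x,r)$ for the open geodesic ball and $\Delta=\operatorname{div}\nabla$ for
the Laplace--Beltrami operator.

We use two standard geometric facts. First, fix $r_0\in(0,1]$ with $3r_0$ smaller
than the injectivity radius. In normal coordinates $z$ at any point, for
$|z|\le3r_0$, the metric and the volume density $J=\sqrt{\det g}$ satisfy:
\begin{equation}\label{normal}
g_{ij}=\delta_{ij}+\O(|z|^2),\quad \nabla g_{ij}=\O(|z|),\qquad
J=1+\O(|z|^2),\quad \nabla J=\O(|z|).
\end{equation}
Second, by \cite[Proposition 2]{GGHS} and compactness:
\begin{equation}\label{chord}
|x-y|\le d_\M(x,y)\le|x-y|+C|x-y|^3\quad\text{for all }x,y\in\M.
\end{equation}

For a Borel profile $\kappa:(0,\infty)\to\R$ that vanishes on $(4,\infty)$, with
$\kappa(|\cdot|)\in L^1(\R^m)$, we denote:
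\[
\kappa_\eps(x,y)=\frac1{\eps^m}\kappa\Big(\frac{d_\M(x,y)}\eps\Big),\qquad
\kappa_\eps*u(x)=\int_\M\kappa_\eps(x,y)u(y)\dVol(y),\qquad
\int\kappa=\int_{\R^m}\kappa(|z|)\dd z.
\]
In normal coordinates at $x$ we have
$\kappa_\eps*\phi(x)=\int\kappa(|z|)\,(\phi J)(\eps z)\dd z$. The linear term in
the Taylor expansion of $\phi J$ integrates to zero, so for $\eps\ll1$ and
$\phi\in\mathcal C^2(\M)$:
\begin{equation}\label{taylor}
\kappa_\eps*\phi(x)=\phi(x)\int\kappa+\O(\eps^2)\,\|\phi\|_{\mathcal C^2}\int|\kappa|.
\end{equation}

\subsection{Main results}
The first statement is the main theorem of \cite{CGL}.

\begin{theorem}[Global Lipschitz regularity]\label{thm:global}
Let $\eps\ll1$. With probability at least $1-C\eps^{-6m}\exp(-cn\eps^{m+4})$, the
estimate \eqref{main} holds for all $f:\X_n\to\R$.
\end{theorem}

It follows from a local estimate, which contains \cite[Theorem 2.2]{CGL} (see
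Remark \ref{rem:log}).

\begin{theorem}[Interior Lipschitz regularity]\label{thm:interior}
Let $\eps\ll1$. With probability at least $1-C\eps^{-6m}\exp(-cn\eps^{m+4})$ we
have:
\[
|f(x_i)-f(x_j)|\le C\Big(\frac1r\|f\|_{L^\infty(\X_n\cap B_\M(x,7r))}
+r\|\GL f\|_{L^\infty(\X_n\cap B_\M(x,7r))}\Big)\big(d_\M(x_i,x_j)+\eps\big)
\]
for all $f:\X_n\to\R$, $x\in\M$, $r\in[\eps,r_0]$ and
$x_i,x_j\in\X_n\cap B_\M(x,r)$.
\end{theorem}

The same tools also cover sparser graphs. The next result is not needed for the
previous two.

\begin{theorem}[Smaller length scales]\label{thm:sparse}
Theorem \ref{thm:global} holds with the probability bound
$1-C\eps^{-4m}\exp(-cn\eps^{m+2})$.
\end{theorem}

\subsection{From the graph to the manifold}
The graph weights use the Euclidean distance, whereas $\eta_\eps$ uses the geodesic
one. For $x,y\in\M$ and $f:\X_n\to\R$ we set:
\[
w(x,y)=\frac1{\eps^m}\eta\Big(\frac{|x-y|}\eps\Big),\qquad
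Wf(x)=\frac1n\sum_{j=1}^nw(x,x_j)f(x_j).
\]
Then $Wf$ is a bounded Borel function on $\M$, and \eqref{GL} reads:
\begin{equation}\label{graph}
W1(x_i)\,f(x_i)=Wf(x_i)+\eps^2\GL f(x_i).
\end{equation}
The following is a variant of \cite[Theorem 4.2]{CGL}. Theorems \ref{thm:global}
and \ref{thm:interior} use only the case $t=\eps^2$.

\begin{theorem}[Discrete to nonlocal]\label{thm:lift}
Let $\eps\ll1$ and $\eps^2\le t\le\eps$. With probability at least
$1-C(t\eps)^{-2m}\exp(-cnt^2\eps^m)$ we have $|W1-\rho|\le Ct$ on $\M$, and:
\[
|\eta_\eps*Wf(x)-Wf(x)|\le C\Big(t\|f\|_{L^\infty(\X_n\cap B_\M(x,3\eps))}
+\eps^2\|\GL f\|_{L^\infty(\X_n\cap B_\M(x,3\eps))}\Big)
\]
for all $f:\X_n\to\R$ and $x\in\M$.
\end{theorem}

\subsection{Lipschitz regularity for the nonlocal equation}
The core of the paper is the following deterministic estimate.

\begin{theorem}[Nonlocal estimate]\label{thm:nonlocal}
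Let $\eps\ll1$, $r\in[\eps,r_0]$ and $x_0\in\M$. Let $u:\M\to\R$ be a bounded Borel
function such that $|u|\le a$ and $|\eta_\eps*u-u|\le\eps^2b$ at every point of
$B_\M(x_0,3r)$. Then:
\[
|u(x)-u(x_0)|\le C\Big(\frac ar+rb\Big)\big(d_\M(x,x_0)+\eps\big)
\quad\text{for all }x\in B_\M(x_0,3r).
\]
\end{theorem}

\subsection{Outline}
Sections \ref{sec:conc} and \ref{sec:newton} are independent, and prove Theorems
\ref{thm:lift} and \ref{thm:nonlocal} respectively. Section \ref{sec:final}
combines them. Appendix \ref{app} proves the classical gradient estimate for
$\Delta$, so that no regularity theory is quoted. Apart from \eqref{normal},
\eqref{chord} and basic real analysis, the only outside input is Bernstein's
inequality.

\partheading{PART 1}

\section{Concentration of measure and a proof of Theorem
\texorpdfstring{\ref{thm:lift}}{2.4}}\label{sec:conc}

Write $\mu_n\psi=\frac1n\sum_i\psi(x_i)$ and $\mu\psi=\int\psi\dd\mu$. Bernstein's
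inequality \cite[Chapter 2]{BLM} states that if $0\le\psi\le K$ and
$\mu(\psi^2)\le V$, then:
\begin{equation}\label{bernstein}
\P\big(|\mu_n\psi-\mu\psi|>t\big)\le2\exp\Big(-\frac{nt^2}{2V+2Kt/3}\Big).
\end{equation}

\begin{lemma}\label{lem:conc}
Let $\eps\ll1$ and $\eps^2\le t\le\eps$. With probability at least
$1-C(t\eps)^{-2m}\exp(-cnt^2\eps^m)$, the following hold for all $x,y\in\M$:
\begin{itemize}
\item[(a)] $\#\{j:\ x_j\in B_\M(x,3\eps)\}\le Cn\eps^m$;
\item[(b)] $|W1(x)-\rho(x)|\le Ct$;
\item[(c)] $|E(x,y)|\le Ct\eps^{-m}$, where:
\[
E(x,y)=\frac1n\sum_{i=1}^n\frac{w(x,x_i)\,w(x_i,y)}{\rho(x_i)}
-\int_\M\eta_\eps(x,z)\,w(z,y)\dVol(z).
\]
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} Let $P$ be a maximal $t\eps$-separated subset of $\M$. Then
$\#P\le C(t\eps)^{-m}$, and each $x\in\M$ has some $p\in P$ with
$d_\M(x,p)\le t\eps$. Define the profiles:
\[
\eta^-(s)=\eta(s+C_0t),\qquad\eta^+(s)=\eta\big(\max\{s-C_0t,0\}\big).
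\]
If $w(x,z)\ne0$, then \eqref{chord} gives $|x-z|\ge d_\M(x,z)-C\eps^3$. Since
$\eps^3\le t\eps$ and $\eta$ is monotone, a sufficiently large constant $C_0$
ensures, for $x,p$ as above:
\begin{equation}\label{bracket}
\eta^-_\eps(p,z)\le\eta_\eps(x,z)\le w(x,z)\le\eta^+_\eps(p,z)
\quad\text{for all }z\in\M.
\end{equation}
Shifting the radial variable shows that $\int\eta^\pm=1+\O(t)$. Hence, by
\eqref{taylor}:
\begin{equation}\label{gap}
\eta^\pm_\eps*\rho=\rho+\O(t),\qquad(\eta^+_\eps-\eta^-_\eps)*1=\O(t).
\end{equation}

{\bf 2.} Consider the following functions, where $p,p'\in P$:
\[
\eps^{-m}\mathbf 1_{B_\M(p,4\eps)},\qquad\eta^\pm_\eps(p,\cdot),\qquad
\psi^\pm_{p,p'}=\eps^m\,\eta^\pm_\eps(p,\cdot)\,\eta^\pm_\eps(p',\cdot)/\rho.
\]
There are at most $C(t\eps)^{-2m}$ of them. Each has values in $[0,C\eps^{-m}]$ and
vanishes outside a ball of radius $4\eps$, so \eqref{bernstein} applies with
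$K,V\le C\eps^{-m}$. With the stated probability, all of them therefore satisfy
$|\mu_n\psi-\mu\psi|\le t$.

Assume this event, and let $p,p'\in P$ be within distance $t\eps$ of $x,y$
respectively. Claim (a) follows from $B_\M(x,3\eps)\subset B_\M(p,4\eps)$. By
\eqref{bracket}, $W1(x)$ lies between the two numbers $\mu_n\eta^\pm_\eps(p,\cdot)$.
Both equal $\rho(x)+\O(t)$ by \eqref{gap}, which gives (b). Again by
\eqref{bracket}, each of the two terms in $E(x,y)$, multiplied by $\eps^m$, lies
between $\mu\psi^-_{p,p'}-t$ and $\mu\psi^+_{p,p'}+t$. This gives (c), because
$\eps^m\eta^\pm_\eps\le\eta(0)$ and so:
\[
\mu\psi^+_{p,p'}-\mu\psi^-_{p,p'}\le\eta(0)\Big((\eta^+_\eps-\eta^-_\eps)*1(p)
+(\eta^+_\eps-\eta^-_\eps)*1(p')\Big)\le Ct.\qedhere
\]
\end{proof}

\begin{proof}[\bf A proof of Theorem \ref{thm:lift}]
Assume the event in Lemma \ref{lem:conc}. Let $u=Wf$, and let $a,b$ be the maxima
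of $|f|$ and $|\GL f|$ on $\X_n\cap B_\M(x,3\eps)$. By \eqref{graph} and (b), we
have $f=u/\rho+\O(ta+\eps^2b)$ on this set. By \eqref{chord}, $w(x,y)=0$ unless
$d_\M(x,y)<\frac32\eps$. Applying $W$ at $x$ and using $W1\le C$, we thus get:
\[
u(x)=W(u/\rho)(x)+\O(ta+\eps^2b).
\]
On the other hand, inserting the definition of $u$ gives:
\[
W(u/\rho)(x)-\eta_\eps*u(x)=\frac1n\sum_{j=1}^nE(x,x_j)f(x_j).
\]
Since $E(x,x_j)=0$ unless $x_j\in B_\M(x,3\eps)$, the right hand side is $\O(ta)$
by (a) and (c).
\end{proof}

\partheading{PART 2}

\section{The Newton potential and a proof of Theorem
\texorpdfstring{\ref{thm:nonlocal}}{2.5}}\label{sec:newton}

For $s>0$, define:
\[
N(s)=\int_s^\infty\eta(\tau)\tau^{m-1}\dd\tau,\qquad
\Phi(s)=\int_s^\infty N(\tau)\tau^{1-m}\dd\tau,\qquad
\beta(s)=s^{2-m}\mathbf 1_{\{s\le1\}}.
\]
The functions $N$ and $\Phi$ are nonnegative and vanish for $s\ge1$. Moreover:
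\[
s^{m-1}\Phi'=-N,\qquad N'=-\eta\,s^{m-1}\ \text{ a.e.},\qquad N(0)=1/|\Sph|,
\]
where $\mathbb S^0$ carries the counting measure. In particular
$|\Phi'|\le Cs^{1-m}$, so $\Phi(|\cdot|)\in W^{1,1}(\R^m)$ and
$\sigma=\int\Phi\in(0,\infty)$. Likewise, the symmetric kernel
$\Phi_\eps(x,\cdot)$ is bounded in $W^{1,1}(\M)$ uniformly in $x$. Hence
$\Phi_\eps*u$ is Lipschitz for every bounded Borel $u$, with a constant that a
priori depends on $\eps$.

\subsection{Three lemmas}
The first lemma is the form that $\Delta\Phi=\eta-\delta_0$ takes on a manifold.

\begin{lemma}\label{lem:newton}
Let $\eps\ll1$, let $u:\M\to\R$ be bounded and Borel, and let $v=\Phi_\eps*u$. Then
for all $\phi\in\mathcal C^\infty(\M)$:
\[
\Big|\int_\M v\,\Delta\phi\dVol\Big|\le\int_\M
\Big(\frac{|\eta_\eps*u-u|}{\eps^2}+C\beta_\eps*|u|\Big)|\phi|\dVol.
\]
\end{lemma}

\begin{proof}
Fix $x\in\M$ and use polar coordinates $y=\exp_x(\eps s\omega)$, with
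$\omega\in\Sph$. Then $\dVol=\eps^mJs^{m-1}\dd s\dd\omega$, and
$|\partial_sJ|\le C\eps^2s$ by \eqref{normal}. The gradient of $\Phi_\eps(x,\cdot)$
is radial. We integrate by parts, first on $\M$ and then along each ray:
\begin{align*}
\eps^2\,\Phi_\eps*\Delta\phi(x)
&=-\int_{\Sph}\int_0^1\Phi'\,\partial_s\phi\;Js^{m-1}\dd s\dd\omega
=\int_{\Sph}\int_0^1NJ\,\partial_s\phi\dd s\dd\omega\\
&=-\phi(x)+\int_{\Sph}\int_0^1\big(\eta\,s^{m-1}J-N\partial_sJ\big)\phi\dd s\dd\omega\\
&=-\phi(x)+\eta_\eps*\phi(x)+\O(\eps^2)\,\beta_\eps*|\phi|(x).
\end{align*}
In the last step we used $|N\partial_sJ|\le C\eps^2\beta\,s^{m-1}J$. Now multiply
by $\eps^{-2}u(x)$, integrate in $x$, and use the symmetry of the kernels
$\Phi_\eps$, $\eta_\eps$ and $\beta_\eps$.
\end{proof}

\begin{lemma}\label{lem:contraction}
There is $\theta\in(0,1)$, depending only on $\eta$ and $m$, with
$\int|\eta-\theta\Phi|<1$.
\end{lemma}

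\begin{proof}
The identity $|A-B|=A-B+2(B-A)_+$ gives:
\[
\int|\eta-\theta\Phi|=1-\theta\sigma+2\theta\int\Big(\Phi-\frac\eta\theta\Big)_+.
\]
Since $\eta$ is non-increasing, $\Phi$ vanishes wherever $\eta$ does. By dominated
convergence, the last integral tends to $0$ as $\theta\to0$.
\end{proof}

The third lemma is the classical gradient estimate for Poisson's equation; compare
\cite[Section 3.4]{GT}. A proof is included in Appendix \ref{app}.

\begin{lemma}\label{lem:gradient}
Let $0<r\le r_0$, and let $v$ be a Borel function on $B_\M(x,r)$ that is
differentiable at $x$. Assume that $|v|\le a$, and that
$|\int v\Delta\phi\dVol|\le b\int|\phi|\dVol$ for all
$\phi\in\mathcal C_c^\infty(B_\M(x,r))$. Then $|\nabla v(x)|\le C(a/r+rb)$.
\end{lemma}

\subsection{Closing the bound}

\begin{proof}[\bf A proof of Theorem \ref{thm:nonlocal}]
Write $\Lambda=a/r+rb$ and $d(x)=d_\M(x,x_0)$. Since $\eps\le r\le1$, we have
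$ra\le\Lambda$ and $\eps(a+b)\le\Lambda$.

\smallskip
{\bf 1.} Let $v=\Phi_\eps*u$. On $B_\M(x_0,2r)$ we have $|v|\le Ca$ and
$\beta_\eps*|u|\le Ca$. By Lemma \ref{lem:newton}, also $|\Delta v|\le b+Ca$ there,
in the sense of distributions. Being Lipschitz, $v$ is differentiable almost
everywhere, and Lemma \ref{lem:gradient} gives $|\nabla v|\le C\Lambda$ almost
everywhere in $B_\M(x_0,r)$. Therefore:
\begin{equation}\label{vlip}
|v(x)-v(x_0)|\le C\Lambda\,d(x)\quad\text{for all }x\in B_\M(x_0,r).
\end{equation}

{\bf 2.} Let $\kappa=\eta-\theta\Phi$, with $\theta$ as in Lemma
\ref{lem:contraction}. By \eqref{taylor}, there is a constant $q<1$ such that
$|\kappa|_\eps*1\le q$ for all $\eps\ll1$. Put $\ell=v(x_0)/\sigma$, so that
$|\ell|\le Ca$. For $x\in B_\M(x_0,r)$, the hypothesis on $u$ and \eqref{taylor}
give, respectively:
\[
u(x)=\kappa_\eps*u(x)+\theta v(x)+\O(\eps^2b),\qquad
\ell=\kappa_\eps*\ell\,(x)+\theta v(x_0)+\O(\eps^2a).
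\]
Subtracting and using \eqref{vlip}, we obtain:
\begin{equation}\label{step}
|u(x)-\ell|\le q\sup_{d_\M(y,x)\le\eps}|u(y)-\ell|+C\Lambda\big(d(x)+\eps\big).
\end{equation}

{\bf 3.} Fix $K\ge1$ with $q'=q(1+1/K)<1$, and consider the finite number:
\[
H=\sup_{x\in B_\M(x_0,3r)}\frac{|u(x)-\ell|}{d(x)+K\eps}.
\]
If $d(x)\ge r$, the quotient is at most $Ca/r\le C\Lambda$. If $d(x)<r$, the
supremum in \eqref{step} is at most $H(d(x)+\eps+K\eps)$, so the quotient is at
most $q'H+C\Lambda$. Thus $H\le q'H+C\Lambda$, that is, $H\le C\Lambda$. We
conclude that:
\[
|u(x)-u(x_0)|\le|u(x)-\ell|+|u(x_0)-\ell|\le C\Lambda\big(d(x)+2K\eps\big).\qedhere
\]
\end{proof}

\partheading{PART 3}

\section{Graph Poisson equations: proofs of the main results}\label{sec:final}

\subsection{The interior and global estimates}

\begin{proof}[\bf A proof of Theorem \ref{thm:interior}]
Assume the event in Theorem \ref{thm:lift} with $t=\eps^2$, which has the required
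probability. Let $a,b$ be the maxima of $|f|$ and $|\GL f|$ on
$\X_n\cap B_\M(x,7r)$, and let $u=Wf$. The $3\eps$-neighborhood of $B_\M(x_i,3r)$
is contained in $B_\M(x,7r)$. Hence $|u|\le Ca$ and
$|\eta_\eps*u-u|\le C\eps^2(a+b)$ on $B_\M(x_i,3r)$. Theorem \ref{thm:nonlocal}
with $x_0=x_i$ yields:
\[
|u(x_i)-u(x_j)|\le C\Big(\frac ar+rb\Big)\big(d_\M(x_i,x_j)+\eps\big).
\]
By \eqref{graph}, we have $f=u/\rho+\O(\eps^2(a+b))$ at $x_i$ and at $x_j$. Since
$1/\rho$ is Lipschitz, it follows that:
\[
|f(x_i)-f(x_j)|\le C|u(x_i)-u(x_j)|+Ca\,d_\M(x_i,x_j)+C\eps^2(a+b),
\]
and the claim follows because $\eps\le r\le1$.
\end{proof}

\begin{proof}[\bf A proof of Theorem \ref{thm:global}]
If $d_\M(x_i,x_j)<r_0$, apply Theorem \ref{thm:interior} with $x=x_i$ and $r=r_0$.
Otherwise, use $|f(x_i)-f(x_j)|\le2\|f\|_{L^\infty(\X_n)}$.
\end{proof}

\begin{remark}\label{rem:log}
With $a,b$ as above and $\delta=d_\M(x_i,x_j)$, the bound in
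\cite[Theorem 2.2]{CGL} is:
\[
|f(x_i)-f(x_j)|\le C\big(\delta+\eps|\log\eps|\big)\frac ar
+C\Big(\delta+\frac{\eps}{|\log\eps|}\Big)rb.
\]
For $\delta\ge\eps$ this is immediate from Theorem \ref{thm:interior}. For
$\delta<\eps$, let $r'=r/|\log\eps|$. If $r'\ge\eps$, apply Theorem
\ref{thm:interior} with center $x_i$ and radius $r'$. If $r'<\eps$, the trivial
bound $2a$ suffices.
\end{remark}

\subsection{Smaller length scales}
We now normalize $Wf$ so that the sampling error involves only the local
oscillation of $f$. That error can then be absorbed in the left hand side.

\begin{proof}[\bf A proof of Theorem \ref{thm:sparse}]
Let $\gamma\in(0,1)$ be a constant to be chosen, let $\eps\le\gamma$, and assume
the event in Theorem \ref{thm:lift} with $t=\gamma\eps$. The constants $C$ below do
not depend on $\gamma$. For $\eps\ll1$ we have $W1\ge\frac12\min\rho$, so we may
define:
\[
u=\rho\,\frac{Wf}{W1},\qquad A=\|f\|_{L^\infty(\X_n)}+\|\GL f\|_{L^\infty(\X_n)},
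\qquad L=\max_{i,j}\frac{|f(x_i)-f(x_j)|}{d_\M(x_i,x_j)+\eps}.
\]
Clearly $|u|\le CA$. Given $x\in\M$, pick $x_k$ with $w(x,x_k)>0$ and set
$h=f-f(x_k)$. Then $\GL h=\GL f$, and $|h|\le6\eps L$ on $\X_n\cap B_\M(x,3\eps)$.
Since $\rho/W1=1+\O(t)$, we get:
\[
u(y)=f(x_k)\rho(y)+Wh(y)+\O(t\eps L)\quad\text{whenever }d_\M(x,y)\le\eps.
\]
Applying \eqref{taylor} to $\rho$ and Theorem \ref{thm:lift} to $h$ gives
$|\eta_\eps*u(x)-u(x)|\le C\eps^2(A+\gamma L)$. By Theorem \ref{thm:nonlocal} with
$r=r_0$, and by the bound $|u|\le CA$ for distant points:
\[
|u(x)-u(y)|\le C(A+\gamma L)\big(d_\M(x,y)+\eps\big)\quad\text{for all }x,y\in\M.
\]
By \eqref{graph}, $f=u/\rho+\O(\eps^2A)$ on $\X_n$. Hence $L\le C(A+\gamma L)$ with
$C\ge1$, and the choice $\gamma=1/(2C)$ yields $L\le2CA$. The assumed event has
probability at least $1-C(\gamma\eps^2)^{-2m}\exp(-c\gamma^2n\eps^{m+2})$, as
required.
\end{proof}

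\appendix

\section{The classical gradient estimate}\label{app}

\begin{proof}[\bf A proof of Lemma \ref{lem:gradient}]
Use normal coordinates $z$ at $x$, rotated so that $\nabla v(x)=|\nabla v(x)|e_1$,
and let $\Delta_0$ be the Euclidean Laplacian. The function $\Gamma(z)=z_1/|z|^m$
is harmonic in $\R^m\setminus\{0\}$. Fix a smooth radial $\chi$ that equals $1$ for
$|z|\le\frac14$ and $0$ for $|z|\ge\frac12$. Define $\zeta=\Delta_0(\chi\Gamma)$ for
$z\ne0$, and $\zeta(0)=0$. Then $\zeta$ is smooth, odd, and supported in
$\{\frac14\le|z|\le\frac12\}$. Green's identity on $\{|z|>\frac14\}$ gives:
\[
\int_{\R^m}z_1\zeta(z)\dd z=m\int_{\Sph}\omega_1^2\dd\omega=|\Sph|.
\]

For $0<\delta<r$, consider the test function
$\phi=\big(\chi(z/r)-\chi(z/\delta)\big)\Gamma$. It is smooth and compactly
supported in $\{|z|<r\}$, with $|\nabla^k\phi|\le C|z|^{1-m-k}$ for $k=0,1,2$.
Writing $\zeta_s(z)=s^{-m-1}\zeta(z/s)$, we obtain from \eqref{normal}:
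\[
J\Delta\phi=\partial_i\big(Jg^{ij}\partial_j\phi\big)
=\Delta_0\phi+\O(|z|^{1-m})=\zeta_r-\zeta_\delta+\O(|z|^{1-m}).
\]
Since $\int|\zeta_r|\dd z\le C/r$ and $\int_{|z|<r}|z|^{1-m}\dd z\le Cr$, the
hypotheses on $v$ imply:
\[
\Big|\int v\,\zeta_\delta\dd z\Big|\le C\Big(\frac ar+ra+rb\Big)
\le C\Big(\frac ar+rb\Big).
\]
As $\zeta$ is odd, the integral on the left equals
$\int\delta^{-1}\big(v(\delta z)-v(0)\big)\zeta(z)\dd z$, which tends to
$|\Sph|\,|\nabla v(x)|$ as $\delta\to0$.
\end{proof}

\end{document}
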